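\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Columns of positively expansive cellular automata]{A characterization of polynomial-time sequences by columns of a positively expansive cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a positively expansive cellular automaton that is computationally universal from finite initial conditions. Its columns, with zeros deleted, give exactly the computable sequences on two letters, and those given with polynomial delay are exactly the polynomial-time sequences. The method also shows that every automatic sequence, in any base, is a column of a positively expansive cellular automaton, and that there is a two-state bipermutive cellular automaton whose prediction problem is P-complete.
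\end{abstract}

\maketitle

\section{Introduction}

Run a one-dimensional cellular automaton from an initial condition with finitely many nonzero entries, and record the values of one cell. The kind of sequence obtained depends strongly on the kind of rule. For linear rules over a finite field of characteristic $p$ it is $p$-automatic~\cite{LD}, and Rowland and Yassawi~\cite{RY} proved that linear rules with memory produce all $p$-automatic sequences. Unrestricted rules can run a Turing machine and display its output.

The usual simulations of Turing machines, including the one for rule~$110$~\cite{Cook}, store information in localized structures. The linear rule~$90$ has no such structures, because it is \emph{positively expansive}: any change to a configuration eventually becomes visible in a fixed finite window, however far away the change is made. The best known rules with this property are the \emph{bipermutive} ones, which are bijective in the leftmost and in the rightmost argument. Positively expansive automata are conjugate to one-sided shifts of finite type~\cite{Kurka,Nasu}, so reachability between cylinder sets is decidable for each of them; see~\cite{DKB}. This says little about individual orbits, and it leaves the following question. Can a positively expansive cellular automaton compute?

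We show that it can, with only polynomial loss of time. (The terms used below are defined in Section~\ref{definitions}.)

\begin{theorem}\label{universal}
There is a positively expansive cellular automaton $\Phi$, with quiescent letter $0$ and two other distinguished letters $\mathsf a,\mathsf b$, such that the following holds for every sequence $(u_n)_{n\ge0}$ on $\{\mathsf a,\mathsf b\}$.
\begin{enumerate}
\item The sequence is computable if and only if it is obtained by deleting the zeros from a column of a spacetime diagram of $\Phi$ with finite initial condition.
\item The term $u_n$ is computable in time polynomial in $n$ if and only if, in addition, the diagram can be chosen so that $u_n$ appears at a time bounded by a polynomial in $n$.
\end{enumerate}
\end{theorem}

Rowland and Yassawi asked which $k$-automatic sequences are columns of cellular automata when $k$ is not a prime power. Following constructions of particular nonautomatic columns in~\cite{MST}, Castronuovo, Dennunzio, and Margara~\cite{CDM} showed that every morphic sequence is a column of some cellular automaton. Their automata work with a tape and signals. We obtain all automatic sequences within the positively expansive class, with nothing deleted.

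\begin{theorem}\label{automatic}
For every $k\ge2$, every $k$-automatic sequence is a column of a spacetime diagram, with finite initial condition, of a positively expansive cellular automaton. The same holds for every letter-to-letter projection of a fixed point of a growing substitution.
\end{theorem}

The complexity of bipermutive rules was studied by Moore~\cite{Moore} and by Moore and Pnin~\cite{MP}, who gave fast parallel algorithms for predicting many nonlinear ones, among them the multiplication of any finite solvable group. They conjectured that prediction is P-complete for nonsolvable groups. P-completeness is known for rule~$110$~\cite{NW}, but we know of no earlier proof of it for any bipermutive rule, or indeed for any positively expansive rule.

\begin{theorem}\label{Pcomplete}
There are $r\ge1$ and $g:\F_2^{2r-1}\to\F_2$ such that the two-state bipermutive cellular automaton
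\[
(\Phi(R))(m)=R(m-r)+g\bigl(R(m-r+1),\dots,R(m+r-1)\bigr)+R(m+r)
\]
has a P-complete prediction problem.
\end{theorem}

It follows that some finite quasigroup has a P-complete cellular automaton, and that every nonsolvable finite group carries a P-complete bipermutive rule given by a word with constants. We do not settle the conjecture of Moore and Pnin for group multiplication itself.

All three theorems come from one construction. We superimpose linear rules and let a single cell feed symbols into them. These symbols spread in both directions, as expansivity requires, but they also return to their source at predictable times, and the returning echoes can serve as memory. The main difficulty is to ensure that only one cell is active, since an expansive rule cannot simply keep a mark on a cell. We solve it with finitely many copies of rule~$90$ that are all nonzero on one column and never all nonzero anywhere else.

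Section~\ref{columns} gives the construction and proves Theorem~\ref{automatic}. Theorem~\ref{universal} is proved in Section~\ref{computation}, which closes with some open questions, and Theorem~\ref{Pcomplete} in Section~\ref{prediction}.

\section{Definitions and notation}\label{definitions}

Let $\A$ be a finite alphabet. A \emph{cellular automaton} of radius $r$ is a map $\Phi:\A^\Z\to\A^\Z$ of the form $(\Phi(R))(m)=\phi(R(m-r),\dots,R(m+r))$. Its \emph{spacetime diagram} with initial condition $R_0$ has rows $R_n=\Phi^n(R_0)$, and \emph{column} $m$ is $(R_n(m))_{n\ge0}$. A letter $0$ is \emph{quiescent} if $\phi(0,\dots,0)=0$, and a row is then \emph{finite} if all but finitely many of its entries are $0$.

\begin{definition}
The automaton $\Phi$ is \emph{positively expansive} if there is $M$ such that every $R_0\in\A^\Z$ is determined by columns $-M,\dots,M$ of its spacetime diagram. It is \emph{bipermutive} if $r\ge1$ and $\phi$ is a bijective function of its first argument, and also of its last, whenever the other arguments are fixed.
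\end{definition}

The \emph{prediction problem} for $\Phi$ asks, given the entries $R_0(-rn),\dots,R_0(rn)$ and a set $\mathcal B\subset\A$, whether $R_n(0)\in\mathcal B$. It belongs to P. Completeness refers to reductions in logarithmic space~\cite{GHR}.

A sequence is \emph{$k$-automatic} if a finite automaton can compute its $n$th term from the base-$k$ digits of $n$. A substitution $\varphi$ is \emph{growing} if $|\varphi^j(b)|\to\infty$ for every letter $b$.

We program our cellular automata through the following device. Throughout, a \emph{space} is a finite vector space over $\F_2$. We encode finite sets as subsets of spaces without further comment.

\begin{definition}
An \emph{echo machine} has a finite set $Q$ of states, an initial state $q_0$, an input space $V_0$, an output map $\pi$ from $Q$ to a space, and finitely many \emph{channels}. Channel $j$, for $1\le j\le s$, has a space $V_j$, a \emph{delay} $c_j\ge1$, and a writing map $w_j:Q\to V_j$. There is also a transition map $\delta:Q\times V_0\times V_1\times\dots\times V_s\to Q$. On input $(\iota_n)_{n\ge0}$, the state at time $n\ge1$ is
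\[
q_n=\delta\bigl(q_{n-1},\iota_{n-1},\eta_1(n),\dots,\eta_s(n)\bigr),
\qquad
\eta_j(n)=\sum_{\substack{e\ge1\\ c_j2^e\le n}}w_j(q_{n-c_j2^e}).
\]
The \emph{output} is $(\pi(q_n))_{n\ge0}$. We say that at time $n$ the machine \emph{reads} $\eta_j(n)$ and \emph{writes} $w_j(q_n)$ on channel $j$.
\end{definition}

When we describe a machine, it writes $0$ unless we say otherwise. Finitely many echo machines running side by side form an echo machine, even if each consults the previous states of the others.

\subsection{Classical results}

For integers $a,b$, let $K(a,b)=\binom{a+b}{a}\bmod2$ if $a,b\ge0$, and let $K(a,b)=0$ otherwise. We use the theorem of Lucas in the following form.

\begin{theorem}\label{Lucas}
We have $K(a,b)=1$ if and only if $a,b\ge0$ and their binary expansions have no $1$ in the same position. In particular, if $U$ is a power of $2$ and $0\le a_0,b_0<U$, then for all $a,b\in\Z$,
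\[
K(a_0+Ua,\,b_0+Ub)=K(a_0,b_0)K(a,b).
\]
\end{theorem}

The next result is due to Cobham~\cite{Cobham}.

\begin{theorem}\label{Cobham}
A sequence is $k$-automatic exactly when it is a letter-to-letter projection of a fixed point of a substitution that maps each letter to a word of length $k$.
\end{theorem}

We also use the standard fact that if $(u_n)$ is $k$-automatic, then so are $(u_{n+1})$ and $(u_{\lfloor n/c\rfloor})$ for each $c\ge1$; see~\cite[Section~6.8]{AS}.

\section{Columns of positively expansive cellular automata}\label{columns}

We first show that echo machines produce the sequences in Theorem~\ref{automatic}. We then use this fact to place an arbitrary echo machine inside a positively expansive cellular automaton.

The first proof uses a chain of finite memories that are visited with exponentially decreasing frequency. Schedules of this kind are familiar from oblivious simulations, such as Vit\'anyi's simulation of counter machines~\cite{Vitanyi}.

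\begin{proposition}\label{chain}
Every letter-to-letter projection of a fixed point of a growing substitution is the output of an echo machine that ignores its input.
\end{proposition}

\begin{proof}
Call $n$ a \emph{visit to level $j$} if $n=8^jo$ with $j\ge1$, $o>0$, and $o\equiv5\pmod8$. For $n=2^vo$ with $o$ odd, let the \emph{address} $\alpha(n)$ consist of $v\bmod6$, $o\bmod64$, and the truth value of $v=0$. Assume for the moment that the machine is told $\alpha(n)$ when it computes $q_n$. The address shows whether $n$ is a visit and gives the parity of its level. The machine recognizes visits to level $1$ by counting modulo $64$.

We begin by setting up communication between visits. Suppose that $n=8^jo$ and $n-c2^e=8^{j'}o'$ are both visits, where $c\in\{1,3,5\}$. There are three cases.
\begin{itemize}
\item If $e<3j$, then $e=3j'$ and $o'=8^{j-j'}o-c$. Hence $c=3$. Moreover, $o'\equiv37\pmod{64}$ if and only if $j'=j-1$.
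\item If $e=3j$, then $c=5$, since $o-1$ and $o-3$ have $2$-adic valuations $2$ and $1$.
\item If $e>3j$, then $j'=j$ and $o'=o-c2^{e-3j}$. In this case $o'\not\equiv o\pmod{16}$ if and only if $e=3j+3$.
\end{itemize}
We use six channels as follows. In each case the list above shows that at most one term of the sum being read can be nonzero.
\begin{enumerate}
\item Two channels of delay $1$ are indexed by the residues $5$ and $13$ modulo $16$. A visit writes on channel $o\bmod16$ and reads the other. It receives what was written at the preceding visit to the same level, or $0$ if there was none.
\item Two channels of delay $3$ are indexed by parity. A visit to level $j$ with $o\equiv37\pmod{64}$ writes on channel $j\bmod 2$. Its message is received by the visit to level $j+1$ at time $n+3\cdot8^j$, which reads that channel.
\item Two channels of delay $5$ are indexed by parity. A visit to level $j+1\ge2$ writes on channel $(j+1)\bmod2$. Its message is received $5\cdot8^j$ steps later by a visit to level $j$ with $o\equiv45\pmod{64}$, which reads that channel.
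\end{enumerate}
Thus each level can keep a bounded amount of data from one visit to the next. Once in every eight visits it has an \emph{opportunity} to send a request to the level above, and the answer arrives at its next visit. We add a level $0$, kept in the state of the machine, whose opportunities are the visits to level $1$. These occur every $64$ steps and are answered at once.

Let $x_0x_1\cdots$ be the given fixed point, and let $\psi$ be a power of the substitution such that $|\psi(b)|\ge129$ for all letters $b$. Each level keeps a queue of letters. Initially the queue at level $0$ is $\psi(x_0)$. At every other level it is $\psi(x_0)$ without its first letter, and we encode this word by $0$ on the channels in (1).

At every time $n\ge0$, level $0$ removes the first letter of its queue and outputs its projection. At an opportunity, a level makes a request if its queue has fewer than $128$ letters. The level above answers by removing and sending its own first letter $b$, and the requesting level appends $\psi(b)$ to its queue.

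A queue loses at most $64$ letters before its first opportunity or between two consecutive opportunities. By induction on time, it therefore has at least $64$ letters at each opportunity, and no letter is ever demanded from an empty queue. Its length never exceeds $128+\max_b|\psi(b)|$, so the machine is finite. Since $\psi(x_0)\psi(x_1)\cdots=x_0x_1\cdots$, the same induction shows that each level $j\ge1$ sends $x_1,x_2,\dots$ in order and that level $0$ removes $x_n$ at time $n$.

It remains to supply the addresses. The sequence $(\alpha(n+1))_{n\ge0}$ is $2$-automatic, so by Theorem~\ref{Cobham} the construction above applies to it. Let the resulting machine use its own output at time $n-1$ as the address at time $n$. Its output at time $0$ needs no address, so by induction every address it uses is correct. This is an echo machine, and it can supply addresses to the machine for the given sequence.
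\end{proof}

Next we describe rule~$90$ driven by a source at one cell. For a sequence $w=(w_h)_{h\ge0}$ in a space and for $i,n\in\Z$, put
\begin{align*}
W(i,n)&=\sum_{\substack{h\ge0\\ h\equiv n-i\ (2)}}w_h\,K\Bigl(\frac{n-h+i}2,\frac{n-h-i}2\Bigr),\\
\widehat W(i,n)&=\sum_{\substack{0\le h\le n-i\\ h\equiv n-i\ (2)}}w_h\binom{n-h}{(n-h-i)/2}.
\end{align*}
In the second sum the upper index may be negative, with the usual convention $\binom{-a}{b}=(-1)^b\binom{a+b-1}{b}$.

\begin{lemma}\label{source}
For $n\ge0$ we have $W(0,n)=w_n$, $W(-i,n)=W(i,n)$, and
\[
W(i,n)=W(i-1,n-1)+W(i+1,n-1)+\begin{cases}w_n&\text{if }i=0,\\0&\text{otherwise.}\end{cases}
\]
Also $W(i,n)=0$ whenever $|i|>n$. The array $\widehat W$ agrees with $W$ for $i\ge0$, and it satisfies $\widehat W(i,n)=\widehat W(i-1,n-1)+\widehat W(i+1,n-1)$ for all $i,n$.
\end{lemma}

\begin{proof}
The function $K$ is symmetric, and $K(a,a)=0$ for $a\ne0$. The identity $K(a,b)=K(a-1,b)+K(a,b-1)$ fails only at $(0,0)$, whereas Pascal's identity holds for every integer upper index. For $i\ge0$ the two sums have the same nonzero terms.
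\end{proof}

Echoes come from a slightly different linear rule. Let $\gamma=x^{-2}+x^{-1}+x+x^2\in\F_2[x,x^{-1}]$.

\begin{lemma}\label{echo}
The coefficient of $x$ in $\gamma^k$ is $1$ if and only if $k=2^e-1$ for some $e\ge1$.
\end{lemma}

\begin{proof}
Call this coefficient $g_k$. For $k\ge1$ the constant term of $\gamma\cdot\gamma^{k-1}$ is zero, by symmetry. Since $\gamma^{2k}=\gamma(x^2)^k$, we get $g_{2k}=0$, $g_1=1$, and $g_{2k+1}=g_k$ for $k\ge1$.
\end{proof}

We now construct the sources that single out one column. Each is nowhere zero, yet its contributions cancel at prescribed places. Write $\F_4=\{0,1,\omega,\omega^2\}$, and for $0\le v<32$ let
\[
\mu(v)=\begin{cases}\omega&\text{if }v\in\{3,4,18\},\\ \omega^2&\text{if }v\in\{7,12,22\},\\ 1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{table}
If $a\bmod32\in\{23,24\}$ and $b\bmod32\in\{11,12\}$, then
\[
\sum_{v=0}^{31}\mu(v)K(a-v,b-v)=0 .
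\]
\end{lemma}

\begin{proof}
Write $a=a_0+32a'$ and $b=b_0+32b'$, where $a_0,b_0$ are the residues. Theorem~\ref{Lucas} gives
\[
K(a-v,b-v)=\begin{cases}
K(a_0-v,\,b_0-v)\,K(a',b')&\text{if }v\le b_0,\\
K(a_0-v,\,b_0-v+32)\,K(a',b'-1)&\text{if }b_0<v\le a_0,\\
K(a_0-v+32,\,b_0-v+32)\,K(a'-1,b'-1)&\text{if }a_0<v.
\end{cases}
\]
In the third case the first factor vanishes, because its arguments lie in $[24,31]$ and $[12,20]$ and so share a binary digit. In the other two cases the first factor equals $1$ for exactly the following values of $v$.
\[
\begin{array}{c|l|l}
(a_0,b_0)&v\le b_0&b_0<v\le a_0\\ \hline
(24,12)&4,8,12&20,24\\
(23,11)&3,7,11&19,23\\
(24,11)&2,3,6,7,8,10,11&18,19,22,23,24\\
(23,12)&2,3,4,6,7,10,11,12&18,19,20,22,23
\end{array}
\]
Since $1+\omega+\omega^2=0$, the sum of $\mu$ over each of these eight sets is zero.
\end{proof}

For $0\le\tau\le126$, let $\theta=\sum_{k\ge0}\tau\,128^k$, a $2$-adic integer. For $h\ge0$, let $d_0,d_1,\dots$ be the base-$128$ digits of $h+\theta$. All but finitely many of them equal $\tau$, so we may define
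\[
s_\tau(h)=\prod_{k\ge0}\frac{\mu(\lfloor d_k/4\rfloor)}{\mu(\lfloor\tau/4\rfloor)}\in\F_4\setminus\{0\}.
\]
This sequence is $2$-automatic: an automaton reads $h$ from its least significant digit, seven bits at a time, and stores the carry and the partial product. Let $W_\tau$ and $\widehat W_\tau$ be the arrays associated with $w_h=s_\tau(\lfloor h/2\rfloor)$. Then $W_\tau(0,n)\ne0$ for all $n\ge0$.

\begin{lemma}\label{hole}
Let $U=4\cdot128^k$ with $k\ge0$. Suppose that $12U\le i\le\frac{25}2U$, and that $n\ge0$ is at distance at least $80U$ from every power of $2$. Then $W_\tau(i,n)=0$ for some $\tau$.
\end{lemma}

\begin{proof}
With $A=\lfloor(n+i)/2\rfloor$ and $B=A-i$, we have
\begin{equation}\label{sum}
W_\tau(i,n)=\sum_{h\ge0}s_\tau(h)K(A-h,B-h).
\end{equation}
The residue of $\theta$ modulo $32U=128^{k+1}$ is $\theta'=\tau(32U-1)/127$. As $\tau$ varies, the distances between consecutive residues in $\Z/32U\Z$ are at most $(32U-1)/127+1\le U/2$. We can therefore choose $\tau$ such that $(A+\theta')\bmod32U\in[\frac{49}2U,25U)$. Then $(B+\theta')\bmod32U\in[12U,13U)$.

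Write $h+\theta'=u+Uv+32Uq$ with $0\le u<U$, $0\le v<32$, and $q\ge0$. The digits of $h+\theta$ below position $k$ depend only on $u$, those above position $k$ depend only on $q$, and $\lfloor d_k/4\rfloor=v$. So $s_\tau(h)$ is $\mu(v)$ times a factor depending only on $u$ and $q$.

Fix $u$ and $q\ge1$. All $32$ values of $v$ occur in \eqref{sum}. By Theorem~\ref{Lucas}, $K(A-h,B-h)$ is $K(a-v,b-v)$ times a factor independent of $v$, where
\[
a=\Bigl\lfloor\frac{A+\theta'-u}U\Bigr\rfloor-32q,\qquad b=\Bigl\lfloor\frac{B+\theta'-u}U\Bigr\rfloor-32q .
\]
By the choice of $\tau$, Lemma~\ref{table} applies, and these $32$ terms add up to zero.

The remaining terms have $q=0$, and hence $h<32U$. Let $H$ be the power of $2$ such that $2H+80U\le n\le4H-80U$. Then $B\ge H+32U$ and $A<2H$. Thus $A-h$ and $B-h$ both lie in $[H,2H)$, and $K(A-h,B-h)=0$.
\end{proof}

\begin{proposition}\label{markers}
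Let $m\ge1$.
\begin{enumerate}
\item There are $U=4\cdot128^k\le256m$ and $1\le d\le3072$ such that $12U\le dm\le\frac{25}2U$.
\item For every $n\ge0$ there are $1\le d\le2^{19}$, $c\in\{1,3\}$, and $\tau$ such that $W_\tau(dm,\lfloor n/c\rfloor)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take the least $k\ge0$ with $U\ge2m$, and let $d=\lceil12U/m\rceil$.

For (2), keep this $U$. If $n<1400U$, then $n<2^{19}m$, so we can take $d=2^{19}$ and $c=1$. Otherwise take $d$ from (1). If $n$ is at distance at least $80U$ from every power of $2$, apply Lemma~\ref{hole} with $c=1$. If instead $|n-2^e|<80U$, then $2^e>1320U$. The number $2^e/3$ is then at distance at least $2^e/12>110U$ from every power of $2$, and $\lfloor n/3\rfloor$ is within $27U$ of it. So Lemma~\ref{hole} applies with $c=3$.
\end{proof}

We can now build the cellular automaton.

\begin{theorem}\label{embedding}
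For every echo machine there is a positively expansive cellular automaton with the following property. For each finite word over the input space, there is a finite initial condition for which column $1$ is the output of the machine on some input beginning with that word. The output letter $0$ is the quiescent letter.
\end{theorem}

\begin{proof}
By Proposition~\ref{chain} and Theorem~\ref{Cobham}, we may enlarge the machine so that $q_n$ determines $s_\tau(\lfloor n/(2c)\rfloor)$ for all $\tau$ and for $c\in\{1,3\}$.

The automaton has finitely many \emph{tracks}. Each track $Z$ takes values in a space and has a \emph{range} $r\ge3$ and a \emph{delay} $c\ge1$. The letter $R_n(m)$ records $Z(m,n),\dots,Z(m,n-c+1)$ for every track. Each track is updated, for $n\ge1$, by a rule of the form
\begin{equation}\label{form}
Z(m,n)=Z(m-r,n-c)+Z(m+r,n-c)+N_Z\bigl(R_{n-1}(m-2),\dots,R_{n-1}(m+2)\bigr).
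\end{equation}
This defines an ordinary cellular automaton on a full shift.

Any such automaton is positively expansive. Indeed, let $M$ be at least the largest range, and suppose that columns $-M,\dots,M$ are known. In \eqref{form} with $m=M+1-r$, every term other than $Z(M+1,n-c)$ is known. So that term is determined for all $n\ge1$, and hence so is column $M+1$. Column $-M-1$ is determined in the same way, and induction gives all of $R_0$.

Let $\rho=4\operatorname{lcm}(1,2,\dots,2^{19})$. We use the following tracks:
\begin{itemize}
\item a state track $S$, an input track $I$, and an output track $O$, of range $4$ and delay $1$;
\item for each channel $j$, a track $E_j$ of range $4$ and delay $c_j$;
\item for each $1\le d\le2^{19}$, $c\in\{1,3\}$, and $\tau$, an $\F_4$-valued \emph{marker track} $Y_{d,c,\tau}$ of range $\rho/d$ and delay $c$.
\end{itemize}
Call $(m,n)$ \emph{active} if all marker tracks are nonzero there. The terms $N_Z$ are as follows. We always add $E_j(m-2,n-c_j)+E_j(m+2,n-c_j)$ to $E_j(m,n)$. If $(m,n-1)$ is active, we compute
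\[
q=\delta\bigl(S(m,n-1),\,I(m,n-1),\,(E_j(m+2,n-c_j))_j\bigr).
\]
We then add $q$ to $S(m,n)$, add $w_j(q)$ to $E_j(m,n)$, and add to $Y_{d,c,\tau}(m,n)$ the value of $s_\tau$ that $q$ specifies for $c$. If $(m-1,n-1)$ is active, we add $\pi(S(m-1,n-1))$ to $O(m,n)$. Nothing else is added. The maps $\delta$ and $\pi$ are extended arbitrarily to vectors that do not encode states. The zero letter is quiescent.

Given an input word $\iota_0\cdots\iota_\ell$, extend it by zeros and form the associated array $\widehat W$. Put $I(4i,0)=\widehat W(i,0)$ for $|i|\le\ell$. Put also $S(0,0)=q_0$, $E_j(0,0)=w_j(q_0)$, and $Y_{d,c,\tau}(0,0)=s_\tau(0)$, and let all other initial values be zero. The track $I$ evolves on its own, and by Lemma~\ref{source} the sequence $(I(0,n))_{n\ge0}$ begins with the given word. Let $(q_n)$ be the run of the machine on this input.

We claim that at every time $n$ only cell $0$ is active, and that the state added there is $q_n$. This holds for $n=0$. Suppose that it holds before time $n$. Lemma~\ref{source} gives $S(0,n-1)=q_{n-1}$. On the even cells, $E_j$ is multiplied by $\gamma$ every $c_j$ steps, so Lemma~\ref{echo} gives
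\[
E_j(2,n-c_j)=\sum_{\substack{k\ge0\\ c_j(k+1)\le n}}g_k\,w_j(q_{n-c_j(k+1)})=\eta_j(n).
\]
Hence the state computed at $(0,n)$ is $q_n$. The marker tracks have therefore received the intended values at cell $0$, and nothing elsewhere, through time $n$. By Lemma~\ref{source},
\[
Y_{d,c,\tau}(m,n)=\begin{cases}W_\tau(dm/\rho,\lfloor n/c\rfloor)&\text{if }\rho\mid dm,\\0&\text{otherwise.}\end{cases}
\]
All these values are nonzero at $m=0$. If $\rho\nmid m$, those with $d=1$ vanish. If $m$ is a nonzero multiple of $\rho$, one of them vanishes by Proposition~\ref{markers}(2), applied to $|m|/\rho$. This proves the claim.

It follows that $O$ is driven only at cell $1$, so $O(1,n+1)=\pi(q_n)$ for $n\ge0$. All other tracks vanish on odd cells. Identify each output value with the letter that has this value on track $O$ and zeros elsewhere. Then the finite row $R_1$ is the required initial condition.
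\end{proof}

\begin{proof}[Proof of Theorem~\ref{automatic}]
Combine Theorem~\ref{Cobham}, Proposition~\ref{chain}, and Theorem~\ref{embedding}.
\end{proof}

\section{Computable sequences as columns}\label{computation}

The levels in Proposition~\ref{chain} are exponentially slow. To simulate a Turing machine efficiently, we instead use four channels as a delay line.

Regard a one-tape Turing machine as a cellular automaton $\Psi$ of radius $1$, with local rule $f$ and with the blank as quiescent letter $0$. Let $z$ be a starting configuration that is blank outside $[0,\ell)$ and has its head at cell $0$. Fix a starting time $T\ge1$ and a power $L$ of $2$. For $b\ge0$, call $[T+bL,\,T+(b+1)L)$ \emph{block $b$}. The \emph{starting data} are the letters $z(0),\dots,z(2L-1)$, with a mark attached to each of $z(L-1)$ and $z(2L-1)$.

\begin{lemma}\label{sweep}
There is an echo machine with four channels of delay $1$, depending only on $\Psi$, with the following property. Suppose that it is started at time $T$ and is given the starting data during blocks $0$ and $1$. Then at time $T+2Lk+i$ it holds the letter $(\Psi^k(z))(i-k)$, for all $0\le i<2L$ and all $k\ge0$ with $\ell+2k\le2L$. This remains true if the channels were used before time $T$, provided that no value written then enters a sum that the machine reads.
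\end{lemma}

\begin{proof}
At time $n\ge T$ the machine holds a letter $y_n$, together with a mark if $n$ ends a block. By counting marks it knows the current block number $b$ modulo $4$, and whether $b\ge2$. It writes the letter and its mark, if any, on channel $b\bmod4$.

When $b\ge2$ it reads channel $(b-2)\bmod4$. If $2^e\le L$, then $n-2^e$ lies in block $b$ or $b-1$. If $2^e\ge4L$, then $n-2^e$ either precedes $T$ or lies in a block congruent to $b$ modulo $4$. So the machine reads exactly what it wrote at time $n-2L$. It copies the mark and, remembering the two letters read previously, puts
\[
y_n=f(y_{n-2L-2},\,y_{n-2L-1},\,y_{n-2L}),
\]
where $y_{T-2}=y_{T-1}=0$.

The formula in the statement follows by induction on $k$. No error arises at $i=0$ or $i=1$, because $\Psi^k(z)$ is blank outside $[-k,\ell+k)$, so the letters carried over from the end of the preceding period are blank, as are the letters they stand for.
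\end{proof}

In particular, the whole nonblank part of $\Psi^k(z)$ passes through the machine during $[T+2Lk,\,T+2L(k+1))$. To obtain unbounded space we repeat this procedure with growing $L$.

\begin{proof}[Proof of Theorem~\ref{universal}]
From a fixed finite initial condition, the first $n$ rows of a spacetime diagram can be computed in time polynomial in $n$. This gives the ``if'' direction of both statements.

For the converse, consider Turing machines that emit $\mathsf a$ or $\mathsf b$ whenever they are in certain states. Let $\Psi$ be a one-tape universal machine of this kind. Given the description $z$ of another machine, it emits the same sequence as that machine, with polynomial overhead. Let $z$ have length $\ell$, and choose $J_0\ge2$ with $2^{J_0}\ge\ell$.

We construct one echo machine, independent of $z$ and $J_0$, that works in stages $J=J_0,J_0+1,\dots$. Stage $J$ occupies the times $[3\cdot4^J,4^{J+1})$ and runs the machine of Lemma~\ref{sweep} afresh, with
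\[
T=3\cdot4^J,\qquad L=2^J.
\]
It displays $\Psi^k(z)$ for $0\le k<2^{J-1}$, and these $k$ satisfy $\ell+2k\le2L$. Whether a time lies in the first half of such an interval, in the second half, or in neither is a $2$-automatic function of the time. So Proposition~\ref{chain} makes this information available.

Earlier stages do not disturb the four channels. Indeed, if $n$ is in stage $J$ and $2^e\le n$, then $2^e\le2\cdot4^J$. Hence $n-2^e\ge4^J$, and all earlier stages have ended by that time.

The machine waits until it sees a nonzero input. We choose the input word so that this happens at time $3\cdot4^{J_0}$ and so that the input then supplies the starting data for stage $J_0$. After the second mark the input is ignored.

Later stages receive their starting data through two additional channels of delay $9$, on which the stages write alternately. Stage $J$ writes the unmarked letters of its block $0$, and it writes a mark at the ends of its blocks $1$ and $3$. The word written during its first $4L$ steps is thus the starting data for stage $J+1$, which begins exactly $9\cdot4^J$ steps after stage $J$ does. When stage $J+1$ reads this channel at a time $n\in[12\cdot4^J,16\cdot4^J)$, only the term with $2^e=4^J$ can contribute. Larger $e$ give $n-9\cdot2^e<0$. Smaller $e$ give $n-9\cdot2^e>4^{J+1}$, and nothing has been written on this channel since stage $J$. So every stage receives the correct starting data.

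Finally, when the machine holds a letter containing the head in an emitting state, it outputs the emitted letter, provided that it is in stage $J_0$ or in the second half of a later stage. At all other times it outputs $0$. Stage $J_0$ accounts for the steps $0\le k<2^{J_0-1}$, and stage $J>J_0$ accounts for $2^{J-2}\le k<2^{J-1}$. Each emission is therefore output exactly once and in the right order. An emission at step $k$ is output before time $\max(4^{J_0+1},64k^2)$.

Let $\Phi$ be the cellular automaton that Theorem~\ref{embedding} provides for this echo machine. Taking $z$ to describe a machine that emits $u_0,u_1,\dots$ proves the ``only if'' direction of both statements.
\end{proof}

\begin{corollary}
For the positively expansive cellular automaton $\Phi$ of Theorem~\ref{universal}, it is undecidable whether column $1$ of the spacetime diagram with a given finite initial condition is identically zero.
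\end{corollary}

\begin{proof}
The initial condition is computed effectively from $z$. Let $z$ describe a machine that emits a letter if and only if a given Turing machine halts.
\end{proof}

These results leave several questions unanswered.
\begin{itemize}
\item Is every column of a cellular automaton with finite initial condition also such a column of a positively expansive one, with no loss of time?
\item Do Theorems~\ref{universal} and~\ref{automatic} hold for bipermutive automata? Our marker tracks spread at different speeds. With a single speed one must contend with the recurrence of the top of the diagram along its edges, as studied in~\cite{Rowland}.
\item Our alphabets and radii are very large. How small can they be?
\end{itemize}

\section{Prediction of bipermutive cellular automata}\label{prediction}

In the prediction problem the initial row may be as wide as the computation is long. We can therefore write the markers into it in advance, and this allows all tracks to spread at the same speed.

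\begin{proof}[Proof of Theorem~\ref{Pcomplete}]
Fix a P-complete language and a one-tape Turing machine $\Psi$ that decides it in polynomial time. Take the echo machine of Lemma~\ref{sweep} with $T=1$, reading its starting data from the input and writing nothing at time $0$. Add to its state a bit that is set permanently once an accepting state of $\Psi$ has been seen. Given an instance with starting configuration $z$ of length $\ell$ and time bound $t$, let $L$ be the least power of $2$ with $\ell+2t\le2L$. The added bit at time $n^*=2L(t+1)$ gives the answer.

Let $\rho=2\operatorname{lcm}(1,\dots,3072)$. We use tracks of delay $1$ whose linear parts are multiplication by the following Laurent polynomials, where $x$ denotes translation by one cell:
\begin{itemize}
\item $x^{-\rho}+x^\rho$ for the state track $S$ and the input track $I$;
\item $\gamma(x^{\rho/2})$ for each of the four tracks $E_j$;
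\item $(x^{-\rho/d}+x^{\rho/d})^d$ for marker tracks $Y^+_{d,\tau}$ and $Y^-_{d,\tau}$, where $1\le d\le3072$ and $0\le\tau\le126$.
\end{itemize}
As before, a cell is active if all marker tracks are nonzero there. If $(m,n-1)$ is active, we apply $\delta$ to $S(m,n-1)$, $I(m,n-1)$, and the values $E_j(m+\rho/2,n-1)$. We add the resulting state $q$ to $S(m,n)$ and add $w_j(q)$ to $E_j(m,n)$. Nothing is added to the other tracks. The result is a cellular automaton on a space $V=\F_2^D$ of the form
\begin{equation}\label{additive}
R_n(m)=R_{n-1}(m-\rho)+R_{n-1}(m+\rho)+N\bigl((R_{n-1}(m+i))_{|i|<\rho}\bigr).
\end{equation}

We only need to consider the triangle $|m|\le\rho(n^*-n)$, $0\le n\le n^*$. Initially $S$ has the single entry $q_0$ at cell $0$, and the tracks $E_j$ are zero. We put $I(\rho i,0)=\widehat W(i,0)$, where $\widehat W$ is associated with the starting data followed by zeros, and we let $I$ be zero elsewhere. Column $0$ of $I$ then begins with the starting data.

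Let $H$ be the least power of $2$ with $H\ge2^{15}n^*$. Choose the initial values of the marker tracks so that
\[
Y^\pm_{d,\tau}(m,n)=\begin{cases}\widehat W_\tau(\pm dm/\rho,\,3H+dn)&\text{if }\rho\mid dm,\\0&\text{otherwise}\end{cases}
\]
holds for $n=0$. By Lemma~\ref{source} it then holds throughout the triangle.

Cell $0$ is always active, and no cell with $\rho\nmid m$ is. Suppose that $m=\pm\rho m'$ with $1\le m'\le n^*$. Proposition~\ref{markers}(1), applied to $m'$, gives $U\le256n^*$ and $d\le3072$. The distance from $3H+dn$ to every power of $2$ is at least $H-3072n^*\ge80U$. By Lemma~\ref{hole}, the track $Y^\pm_{d,\tau}$ with the same sign as $m$ vanishes at $(m,n)$ for some $\tau$. So only cell $0$ is active in the triangle. The induction in the proof of Theorem~\ref{embedding} now gives $S(0,n^*)=q_{n^*}$.

The initial row has polynomial length. Each entry is a sum of polynomially many terms, and each term is computed from integers of logarithmic length by Theorem~\ref{Lucas}, by the automaton for $s_\tau$, or by looking up a letter of $z$. Hence the row is computable in logarithmic space, and predicting one particular bit of $R_{n^*}(0)$ is P-hard.

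It remains to pass to two states. Encode $v=(v_1,\dots,v_D)\in V$ by the word
\[
\beta(v)=1\,1\,0\,v_1\,0\,v_2\,0\cdots v_D\,0
\]
of length $B=2D+3$, and put $r=\rho B$. In a concatenation of such words, the factor $11$ occurs only at the beginnings of the words. Consider a window of length $2r-1$ in the encoding of a row $R$, centered at position $p$ of the word $\beta(R(m))$. The window determines $p$, and it contains $\beta(R(m+i))$ in full for every $|i|<\rho$. Define $g$ on this window to be the bit in position $p$ of
\[
\beta\bigl(N((R(m+i))_{|i|<\rho})\bigr),
\]
and let $g=0$ on all other windows.

The two bits at distance $r$ from the center are in position $p$ of $\beta(R(m-\rho))$ and $\beta(R(m+\rho))$. At a position holding a constant they cancel, and at a position holding data they give the first two terms of \eqref{additive}. So the two-state automaton maps the encoding of $R_{n-1}$ to the encoding of $R_n$, and its prediction problem is P-complete.
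\end{proof}

A binary operation on a finite set defines the cellular automaton $(\Phi(R))(m)=R(m)\cdot R(m+1)$. These are the automata studied in~\cite{Moore,MP}.

\begin{corollary}
There is a finite quasigroup whose cellular automaton has a P-complete prediction problem.
\end{corollary}

\begin{proof}
The rule of Theorem~\ref{Pcomplete} maps words of length $4r$ to words of length $2r$, so it defines a binary operation on $\F_2^{2r}$. By bipermutivity, either factor can be recovered, one bit at a time, from the product and the other factor. The operation is therefore a quasigroup. Its automaton is the original one, up to a shift, with cells grouped into words of length $2r$.
\end{proof}

Call a rule over a finite group \emph{polynomial} if it is a product of variables, their inverses, and constants. Moore and Pnin~\cite[Sections~4 and~6]{MP} showed that circuits over a fixed solvable group can be evaluated in NC, so every polynomial rule over a solvable group can be predicted in NC. Unless $\mathrm P=\mathrm{NC}$, this property characterizes solvable groups even if only bipermutive rules are considered.

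\begin{corollary}
Every nonsolvable finite group $G$ has a bipermutive polynomial rule whose prediction problem is P-complete.
\end{corollary}

\begin{proof}
Choose subgroups $H_0\trianglelefteq H_1\le G$ such that $H_1/H_0$ is nonabelian and simple. This quotient has even order~\cite{FT}, so it has a subgroup of order $2$, which we identify with $\F_2$. By a theorem of Maurer and Rhodes~\cite{MR}, every function of finitely many variables on a finite nonabelian simple group is polynomial. In particular, the function $g$ of Theorem~\ref{Pcomplete} is the restriction of a polynomial over $H_1/H_0$. Lift its constants to $H_1$ to obtain a polynomial $\widetilde g$. The rule
\[
x_{-r}\;\widetilde g(x_{-r+1},\dots,x_{r-1})\;x_r
\]
is bipermutive over $G$. On rows whose entries lie in the preimage of $\F_2$, it reduces modulo $H_0$ to the rule of Theorem~\ref{Pcomplete}.
\end{proof}

\end{document}
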